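\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\ct}{CT}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{A Short Proof for Some Rational Generating Functions of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
The starting point of this paper is a theorem of Stanley
\cite[Thm.~2.1]{stanley}. Let $F_1=F_2=1$, $F_3=2,\dots$ be the
Fibonacci numbers, and let $v_2(n)$ be the sum of the squares of the
coefficients of
  $$ I_n(x)=\prod_{i=1}^n\left(1+x^{F_{i+1}}\right). $$
The theorem says that
  $$ \sum_{n\geq 0}v_2(n)x^n=\frac{1-2x^2}{1-2x-2x^2+2x^3}. $$
Stanley gives two proofs. The first arranges the coefficients in a
triangle, groups each row into strings, and derives seven linked
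recurrences. The second also covers a weighted $k$-bonacci product
\cite[Thm.~5.3]{stanley}. It depends on an explicit list of the free
generators of a certain monoid \cite[Lemma~5.2]{stanley}, which is
stated there without proof. Ekhad and Zeilberger \cite{ez} prove
formulas of this kind by computer, one value of $k$ at a time.

We will obtain the theorem from two one-line recurrences, each found
by taking a constant term. No description of the individual
coefficients, or of the subsets with equal sums, is needed.
Section~\ref{sec:fib} contains the whole proof. In
Section~\ref{sec:k} the same steps give the weighted $k$-bonacci
theorem for all $k$ at once. Section~\ref{sec:r} is a supplement, in
which the argument is applied to higher powers and settles a conjecture
of Zeilberger on cubes.

Two ingredients have been used before. Adjoining a shifted sum of
products, and discarding terms for reasons of degree, is the method of
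\cite{stern} and \cite{ez} for Stern's array. The size estimate for
Fibonacci sums is standard. Chalebgwa and Szalay \cite[Lemma~3]{cs} use
it, one digit at a time, to find the forced digits in a signed
$k$-bonacci representation of zero; this is the closest counterpart we
know of our recurrence \eqref{eq:wk}. What we add is a device that
avoids any case analysis: we distribute the shift among the last $k$
factors of the product and read off two terms.

\section{A constant term} \label{sec:fib}
The result to be proved in this section is the following.

\begin{thm}[Stanley] \label{thm:fib}
We have
  $$ \sum_{n\geq 0}v_2(n)x^n=\frac{1-2x^2}{1-2x-2x^2+2x^3}. $$
\end{thm}

\begin{proof}
Put $f_i=F_{i+1}$, so $(f_1,f_2,\dots)=(1,2,3,5,\dots)$, and let
  $$ Q_n=I_n(x)I_n(1/x)=\prod_{i=1}^n\left(x^{-f_i}+2+x^{f_i}\right). $$
This Laurent polynomial is unchanged by $x\mapsto 1/x$. Its lowest
exponent is $-(f_1+\cdots+f_n)=2-f_{n+2}$. Writing $\ct$ for the
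constant term, we have $v_2(n)=\ct Q_n$. Set
  $$ w(n)=\ct x^{f_{n+1}}Q_n=\ct x^{-f_{n+1}}Q_n, $$
so $w(0)=w(1)=0$. The constant term of
$Q_{n+1}=(x^{-f_{n+1}}+2+x^{f_{n+1}})Q_n$ is
\begin{equation} \label{eq:v}
  v_2(n+1)=2v_2(n)+2w(n).
\end{equation}
Next, since $f_{n+3}=f_{n+1}+f_{n+2}$, we have
\begin{align*}
  x^{f_{n+3}}Q_{n+2}
   &=\left(1+x^{f_{n+1}}\right)^2\left(1+x^{f_{n+2}}\right)^2Q_n\\
   &=\left(1+2x^{f_{n+1}}+\cdots\right)Q_n.
\end{align*}
Because $2f_{n+1}\geq f_{n+2}$, every omitted term has exponent at least
$f_{n+2}$, so it contributes nothing to the constant term. Hence
\begin{equation} \label{eq:w}
  w(n+2)=v_2(n)+2w(n).
\end{equation}
For $V=\sum v_2(n)x^n$ and $W=\sum w(n)x^n$, equations \eqref{eq:v} and
\eqref{eq:w} read $V=1+2x(V+W)$ and $W=x^2(V+2W)$. Eliminating $W$
gives the theorem.
\end{proof}

\textsc{Note.} At the end of \cite[{\S}2]{stanley} it is suggested that
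a $3\times 3$ matrix should do the work of the $7\times 7$ matrix used
there. Equations \eqref{eq:v} and \eqref{eq:w} supply one:
  $$ \begin{bmatrix} v_2(n+1)\\ w(n+1)\\ w(n+2)\end{bmatrix}=
     \begin{bmatrix} 2&2&0\\ 0&0&1\\ 1&2&0\end{bmatrix}
     \begin{bmatrix} v_2(n)\\ w(n)\\ w(n+1)\end{bmatrix}. $$
Its characteristic polynomial is $x^3-2x^2-2x+2$, with no extra
factors. Chow and Jones \cite{cj} meet the same cubic when they find, by
a case analysis, the second moment of the Fibonacci partition function.

\section{Weights and $k$-bonacci numbers} \label{sec:k}
Fix $k\geq 2$. Given positive integers $f_1,f_2,\dots$, write
$d_n=f_1+\cdots+f_n$, with $d_0=0$. Call the sequence
\emph{$k$-admissible} if
\begin{enumerate}
\item[(a)] $f_{n+1}>d_n$ for $0\leq n<k$, and
\item[(b)] $f_{n+k+1}=f_{n+1}+\cdots+f_{n+k}$ for $n\geq 0$.
\end{enumerate}
The sequence considered in \cite[{\S}5]{stanley} is
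$f_i=F^{(k)}_{i+k-1}$, where $F^{(k)}_1=\cdots=F^{(k)}_k=1$ and each
later term is the sum of the $k$ terms before it. It is $k$-admissible,
since (b) is its recurrence and $f_{n+1}=d_n+(k-n)$ for $1\leq n<k$.

Let $t$ be a complex number or an indeterminate. For a $k$-admissible
sequence, put
  $$ P_n(x)=\prod_{i=1}^n\left(1+tx^{f_i}\right)=\sum_{m\in\zz}c_n(m)x^m,
     \qquad v_r^{(k)}(n,t)=\sum_m c_n(m)^r. $$
The next result therefore contains \cite[Thm.~5.3]{stanley}, and with it
the case $k=2$, which is \cite[Thm.~4.3]{stanley}.

\begin{thm} \label{thm:k}
For every $k$-admissible sequence,
  $$ \sum_{n\geq 0}v_2^{(k)}(n,t)x^n=\frac{1-t^{k-1}(1+t^2)x^k}
     {1-(1+t^2)x-t^{k-1}(1+t^2)x^k+t^{k-1}(1+t^4)x^{k+1}}. $$
\end{thm}

We first record the degree estimate.

\begin{lem} \label{lem:deg}
A $k$-admissible sequence is increasing, and for all $n\geq 0$ it
satisfies $d_n<f_{n+2}$ and $d_n<2f_{n+1}$.
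\end{lem}

\begin{proof}
By (a) and (b) we have $f_2>f_1$ and $f_{i+2}\geq f_{i+1}+f_i$ for
$i\geq 1$, so the sequence increases. Both inequalities hold for $n=0$.
For $n\geq 1$, induction gives $d_n=d_{n-1}+f_n<f_{n+1}+f_n$, and this is
at most $f_{n+2}$ and at most $2f_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Put $s=1+t^2$ and
  $$ Q_n=P_n(x)P_n(1/x)=\prod_{i=1}^n\left(tx^{-f_i}+s+tx^{f_i}\right), $$
whose exponents are all at least $-d_n$. Let
$v(n)=v_2^{(k)}(n,t)=\ct Q_n$ and $w(n)=\ct x^{\pm f_{n+1}}Q_n$. By (a),
$w(n)=0$ for $n<k$. The constant term of $Q_{n+1}$ is
\begin{equation} \label{eq:vk}
  v(n+1)=s\,v(n)+2t\,w(n).
\end{equation}
By (b),
\begin{align*}
  x^{f_{n+k+1}}Q_{n+k}
   &=Q_n\prod_{i=n+1}^{n+k}\left(t+sx^{f_i}+tx^{2f_i}\right)\\
   &=Q_n\left(t^k+t^{k-1}sx^{f_{n+1}}+\cdots\right).
\end{align*}
Each omitted term has exponent at least $\min(2f_{n+1},f_{n+2})$, which
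exceeds $d_n$ by Lemma~\ref{lem:deg}. Taking constant terms gives
\begin{equation} \label{eq:wk}
  w(n+k)=t^k\,v(n)+t^{k-1}s\,w(n).
\end{equation}
Thus the generating functions $V$ and $W$ of $v$ and $w$ satisfy
$V=1+sxV+2txW$ and $W=x^k(t^kV+t^{k-1}sW)$, whence
  $$ V=\frac{1-t^{k-1}sx^k}{(1-sx)(1-t^{k-1}sx^k)-2t^{k+1}x^{k+1}}. $$
Since $s^2-2t^2=1+t^4$, this is the stated formula.
\end{proof}

\section{Higher powers} \label{sec:r}
The proofs above do not depend on this section. We keep the notation of
Section~\ref{sec:k} and set
  $$ J_r^{(k)}(t,x)=\sum_{n\geq 0}v_r^{(k)}(n,t)x^n. $$
Stanley \cite[Conj.~5.4--5.6]{stanley} records several conjectures on how
this series depends on $k$. (For the Fibonacci partition function, Sanna
\cite{sanna} finds the order of growth of all power sums by means of
automata.) Our argument gives an explicit formula if the single function
$w$ is replaced by $r-1$ functions.

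Fix $r\geq 2$. Define a row vector $a$, a column vector $b$, and a square
matrix $B$ over $\zz[t,u]$, with indices $1\leq i,j\leq r-1$, by
\begin{gather*}
  a_j=\binom rj t^j,\qquad b_j=(tu)^{r-j},\\
  B_{ji}=u^{r-j}\left[\binom ji t^{r-j+i}+\binom{r-j}{r-i}t^{i-j}\right].
\end{gather*}
A term whose binomial coefficient vanishes is omitted. None of $a,b,B$
depends on $k$.

\begin{thm} \label{thm:r}
Let $g_r(y)=1+t^r+y\,a(I-yB)^{-1}b$, where $I$ is the identity matrix.
For every $k$-admissible sequence we have, with $u=t^{k-1}$,
  $$ J_r^{(k)}(t,x)=\frac{1}{1-x\,g_r(x^k)}. $$
\end{thm}

\begin{proof}
Write $v(n)=v_r^{(k)}(n,t)$, and let $w(n)$ be the column vector with
entries
  $$ w_j(n)=\sum_m c_n(m+f_{n+1})^{r-j}c_n(m)^j,\qquad 1\leq j\leq r-1. $$
By (a), $w(n)=0$ for $n<k$. Now fix $n$, and abbreviate $c=c_n(m)$ and
$c_\pm=c_n(m\pm f_{n+1})$. Since $c_{n+1}(m+f_{n+1})=c_++tc$, the binomial
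theorem gives
\begin{equation} \label{eq:vr}
  v(n+1)=(1+t^r)v(n)+a\,w(n).
\end{equation}

By the definition of $P_{n+k}$ and by (b),
  $$ P_{n+k}=P_n\prod_{i=n+1}^{n+k}\left(1+tx^{f_i}\right),\qquad
     x^{-f_{n+k+1}}P_{n+k}=P_n\prod_{i=n+1}^{n+k}\left(t+x^{-f_i}\right). $$
As $f_i>d_n$ for $i\geq n+2$, it follows that
\begin{align*}
  c_{n+k}(m)&=c+tc_- &&\text{for } m\leq d_n,\\
  c_{n+k}(m+f_{n+k+1})&=u(tc+c_+) &&\text{for } m\geq 0.
\end{align*}
Both sides of the first equation vanish for $m<0$, and both sides of the
second vanish for $m>d_n$. Therefore
  $$ w_j(n+k)=u^{r-j}\sum_{m\in\zz}(tc+c_+)^{r-j}(c+tc_-)^j. $$
Since $2f_{n+1}>d_n$ we have $c_+c_-=0$, so the summand equals
  $$ t^{r-j}c^r+\sum_{i=1}^j\binom ji t^{r-j+i}c^{r-i}c_-^i
     +\sum_{i=j}^{r-1}\binom{r-j}{r-i}t^{i-j}c_+^{r-i}c^i. $$
Each of $c^{r-i}c_-^i$ and $c_+^{r-i}c^i$ sums over $m$ to $w_i(n)$. Hence
\begin{equation} \label{eq:wr}
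  w(n+k)=v(n)\,b+B\,w(n).
\end{equation}
For the generating functions $V$ and $W$ of $v$ and $w$, equation
\eqref{eq:wr} gives $W=x^kV(I-x^kB)^{-1}b$. Equation \eqref{eq:vr} then
gives $V=1+x\,g_r(x^k)V$.
\end{proof}

The case $r=3$ is the formula conjectured in \cite{ez} and verified there
for $k\leq 5$.

\begin{cor} \label{cor:cubes}
Let $u=t^{k-1}$ and $N(y)=1-u(u+1)(t^3+1)y+u^3(t^3-1)^2y^2$. Then
  $$ J_3^{(k)}(t,x)=\frac{N(x^k)}
     {\left(1-(t^3+1)x\right)N(x^k)-3t^3u(u+1)x^{k+1}}. $$
\end{cor}

\begin{proof}
Here
  $$ a=\begin{bmatrix}3t&3t^2\end{bmatrix},\quad
     b=\begin{bmatrix}t^2u^2\\ tu\end{bmatrix},\quad
     B=\begin{bmatrix}(t^3+1)u^2&2tu^2\\ 2t^2u&(t^3+1)u\end{bmatrix}. $$
So $\det(I-yB)=N(y)$ and $a\adj(I-yB)\,b=3t^3u(u+1)$. Now apply
Theorem~\ref{thm:r}.
\end{proof}

The coefficient of $x^{2k+1}$ in this denominator is
$-u^3(t^3-1)(t^6-1)$, in agreement with \cite{ez}. The restatement in the
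arXiv version of \cite[Conj.~5.4]{stanley} has the opposite sign on this
one term.

\textsc{Note.} For any $r$, put $N(y)=\det(I-yB)$ and $M(y)=N(y)g_r(y)$.
These are polynomials in $t,u,y$ that do not depend on $k$, and
  $$ J_r^{(k)}(t,x)=\frac{N(x^k)}{N(x^k)-xM(x^k)}. $$
This is the form predicted by \cite[Conj.~5.6]{stanley}. We do not address
the further assertions of that conjecture about which coefficients are
nonzero. When $t=1$ we have $u=1$, so the series for $k=2$ determines $g_r$
and hence the series for every $k$. In this way
\cite[Conj.~5.5]{stanley} follows from the formulas for $k=2$ and
$4\leq r\leq 7$ in \cite[(4.1)]{stanley}, which were proved by computer in
\cite{ez}.

\begin{thebibliography}{9}

\bibitem{cs} T. P. Chalebgwa and L. Szalay, Representations with
$k$-generalized Fibonacci numbers, preprint, 2026; arXiv:2608.23193.

\bibitem{cj} S. Chow and O. Jones, On the variance of the Fibonacci
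partition function, \emph{J. Number Theory} \textbf{257} (2024), 341--353.

\bibitem{ez} S. B. Ekhad and D. Zeilberger, Automated generation of
generating functions related to generalized Stern's diatomic arrays in the
footsteps of Richard Stanley, preprint, 2021; arXiv:2103.12855.

\bibitem{sanna} C. Sanna, A note on the power sums of the number of
Fibonacci partitions, \emph{Discrete Anal.} (2025), Paper No.~2.

\bibitem{stern} R. P. Stanley, Some linear recurrences motivated by Stern's
diatomic array, \emph{Amer. Math. Monthly} \textbf{127} (2020), 99--111.

\bibitem{stanley} R. P. Stanley, Theorems and conjectures on some rational
generating functions, \emph{European J. Combin.} \textbf{119} (2024),
103814; arXiv:2101.02131. Numbered references are to the arXiv version.

\end{thebibliography}

\end{document}
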